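\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\title{Critical numerosity in low dimensions and at long range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
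Chain activation and transport (CAT) is a Markov chain on $n$-element subsets of $\Z^d$. It relocates $m$ elements per step through a sequence of hops, where a hop of length $r$ has weight $r^{-\beta}$. Calvert proved that, for $d\ge3$ and $\beta>2$, the diameter of the set diverges exactly when $n$ is at least the critical numerosity $n_c=2m+2$.

We show that the answer changes when either hypothesis is dropped. For $\beta>2$, the critical numerosity is $3m+3$ in the plane, and it is $8$ on the line when $m=1$. In both cases a null recurrent phase, absent in higher dimensions, precedes the transition. For $0\le\beta<2$ there is no critical numerosity: CAT is positive recurrent for all $d$, $m$, and $n$. This classifies CAT for all $d\ge2$, all $m$ and $n$, and all nonnegative $\beta\neq2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many individuals does it take for a group to come apart for good? Calvert \cite{cat} introduced chain activation and transport (CAT) as a model in which this question has an exact answer. In that model, a cluster needs $m+1$ elements to survive on its own. When $d\ge3$ and $\beta>2$, two clusters can escape from each other, and the answer is $2m+2$. To our knowledge, this is the only range of parameters in which the answer has been found.

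Outside of this range, two clusters always interact again, and larger groups must be followed through their collisions and exchanges of elements. This paper does so. Table~\ref{tab} summarizes the outcome.

\begin{table}[ht]
\centering
\caption{The classification of CAT. The first row is due to Calvert \cite{cat}.}
\begin{tabular}{lccc}
\toprule
Parameters & Positive recurrent & Null recurrent & Transient\\
\midrule
$\beta>2$, $d\ge3$ & $n\le2m+1$ & never & $n\ge2m+2$\\
$\beta>2$, $d=2$ & $n\le2m+1$ & $2m+2\le n\le3m+2$ & $n\ge3m+3$\\
$\beta>2$, $d=m=1$ & $n\le3$ & $4\le n\le7$ & $n\ge8$\\
$0\le\beta<2$, $d\ge1$ & every $n$ & never & never\\
\bottomrule
\end{tabular}
\label{tab}
\end{table}

\subsection{Notation}
Distances and diameters in $\Z^d$ refer to the Euclidean norm $\|\cdot\|$, and $\partial A$ is the set of sites outside $A$ with a neighbor in $A$. A \emph{segment} is a translate of $\{e_1,2e_1,\dots,ae_1\}$ for some $a\ge1$.

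The letter $c$ denotes a positive constant that may change from line to line. It and the constants implicit in $\lesssim$, $\gtrsim$, $\asymp$, and $O(\cdot)$ may depend on $d,m,n,\beta$ and on parameters that have been fixed, but never on the configuration. The \emph{drift} of a process is its conditional expected increment.

\subsection{Definition of critical numerosity}
Following \cite{cat}, a process on finite sets has a \emph{critical numerosity} $n_c$ with respect to an event if the event has probability zero from every initial set with fewer than $n_c$ elements, and probability one from every other initial set. Calvert, Richa, and Randall \cite{crr} later studied a different notion, based on the modes of stationary distributions of birth--death chains.

\subsection{Chain activation and transport}
Fix integers $d\ge1$ and $n>m\ge1$, and a real number $\beta\ge0$. Put $\phi(x,y)=\max\{\|x-y\|,1\}^{-\beta}$. A \emph{configuration} is an $n$-element subset of $\Z^d$. One step of CAT $(\C_t)_{t\ge0}$ selects sites $x_1,\dots,x_{2m}$ in turn.
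\begin{itemize}
\item The site $x_1$ is uniform in $\C_t$ and is removed (\emph{activated}).
\item For $1\le l<m$, the site $x_{l+1}$ is drawn from the current set with probability proportional to $\phi(x_l,\cdot)$, and is removed.
\item For $m\le l<2m$, the site $x_{l+1}$ is drawn from the boundary of the current set with probability proportional to $\phi(x_l,\cdot)$, and is added.
\end{itemize}
We regard the element activated at $x_l$ as being \emph{transported} to $x_{m+l}$. We write $\P_C$ for the law of CAT from $C$, and $\tau$ for the first time $t\ge0$ that $\C_t$ is a segment.

We call CAT \emph{transient} if $\diam(\C_t)\to\infty$ a.s.\ from every configuration. We call it \emph{recurrent} if $\C_t$ is a segment infinitely often a.s.\ from every configuration. Recurrence is \emph{positive} or \emph{null} according to whether the mean time between segments is finite or infinite.

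\subsection{Statement of the main results}

\begin{theorem}[Critical numerosity]\label{main}
Consider the event $\{\diam(\C_t)\to\infty\}$.
\begin{enumerate}
\item[(a)] If $\beta>2$, and if $d\ge2$ or $m=1$, then CAT has a critical numerosity of
\[
n_c=(m+1)\big(1+\lceil3/d\rceil\big).
\]
\item[(b)] If $0\le\beta<2$, then the event has probability zero for all $d$, $m$, and $n$, so there is no critical numerosity.
\item[(c)] Among all $d,m\ge1$ and $\beta\ge0$, CAT has a critical numerosity of $2m+2$ if and only if $d\ge3$ and $\beta>2$.
\end{enumerate}
\end{theorem}

The case $d\ge3$ of (a) is \cite[Theorem 1.1]{cat}. Theorem~\ref{main} is a consequence of three more detailed results. The first says that, for $\beta<2$, any number of elements gather in about the time that it takes for one hop to cross the configuration.

\begin{theorem}[Diameter collapse]\label{collapse}
If $0\le\beta<2$, then, for all $q\ge1$ and $\eps>0$,
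\[
\E_C[\tau^q]^{1/q}\lesssim\diam(C)^{\beta+\eps}.
\]
In particular, CAT is positive recurrent.
\end{theorem}

For the rest of the paper, write
\[
n=k(m+1)+\ell,\qquad0\le\ell\le m.
\]
Thus $k$ is the greatest number of clusters that $n$ elements can sustain. The relative positions of $k$ clusters have $d(k-1)$ coordinates. The next two theorems compare this number to $2$, as P\'olya's theorem would for independent walkers.

\begin{theorem}[Diameter recurrence]\label{rec}
CAT is
\begin{enumerate}
\item[(a)] positive recurrent if $k=1$;
\item[(b)] null recurrent if $\beta>2$, $k=2$, and $d\le2$, or if $\beta>2$, $k=3$, $d=1$, and $\ell\le1$;
\item[(c)] recurrent if $\beta=2$ and $k=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Diameter growth]\label{growth}
Let $\beta>2$ and $d(k-1)\ge3$. If $d\ge2$ or $\ell\le1$, then CAT is transient.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
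If $m=1$, then $\ell\le1$. Under the hypotheses of (a), Theorems~\ref{rec} and~\ref{growth} therefore show that CAT is transient when $k\ge1+\lceil3/d\rceil$ and recurrent otherwise. Part (b) follows from Theorem~\ref{collapse}. For (c), if $d\le2$ or $\beta\le2$, then CAT with $n=2m+2$ is recurrent by Theorems~\ref{collapse} and~\ref{rec}.
\end{proof}

We do not settle two cases: $\beta=2$ with $k\ge3$; and $\beta>2$ with $d=1$, $k\ge3$, and $\ell\ge2$. In the second case, a collision can change the sizes of the clusters, and hence their diffusivities. We do not consider $\beta<0$, where long hops are favored.

Several of our tools come from \cite{cat}: the decoupled chain CopyCAT, renewals at segments, the ``treadmilling'' of segments, and the use of the uniform first activation to get bounds that ignore the diameter. Theorem~\ref{rec}(a) is also essentially contained there. We prove the versions that we need.

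The heuristic that exchange competes with diffusion appears in Calvert's work \cite{hat2} on a related model, harmonic activation and transport. That paper identifies the control of clusters of all sizes as the obstacle to proving recurrence. Calvert, Ganguly, and Hammond \cite{hat1} proved collapse for that model in the plane, in part by following the number of elements in one cluster, as we do. For $\beta>2$, we use the trace condition of Peres, Popov, and Sousi \cite{pps} and radial Lyapunov functions of the kind found in \cite{mpw}. The principle that a walk does not feel impurities of codimension two goes back to Sz\'asz and Telcs \cite{st}.

\subsection{Organization}
Section~\ref{sec prelim} introduces the times at which we observe CAT. Section~\ref{sec ideas} develops the two ideas behind the proofs. Sections~\ref{sec collapse}, \ref{sec rec}, and~\ref{sec growth} prove Theorems~\ref{collapse}, \ref{rec}, and~\ref{growth}. Section~\ref{sec line} proves a proposition that is needed only when $d=1$.

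\section{Preliminaries}\label{sec prelim}

This section shows that CAT frequently consists of long segments, and it describes how they move when they do not interact.

\subsection{Hops and runs}
We call $\|x_{l+1}-x_l\|$ a \emph{hop}, and we call the sites that are eligible to be $x_{l+1}$ \emph{candidates}. There are at most $2dn$ candidates, and $\phi\le1$. Hence, for $r,r'\ge1$:
\begin{enumerate}
\item[(H1)] A given candidate within distance $r$ of $x_l$ is chosen with probability $\gtrsim r^{-\beta}$.
\item[(H2)] If some candidate is within distance $r'$ of $x_l$, then the hop is at least $r$ with probability $\lesssim(r'/r)^\beta$.
\end{enumerate}
Since sites are added only on the boundary:
\begin{enumerate}
\item[(H3)] Every site used in the first $t$ steps is within distance $mt$ of $\C_0$.
\end{enumerate}

A \emph{run} of a set is a maximal segment in it. A run is \emph{long} if it has at least $m+1$ elements, and \emph{short} otherwise. A \emph{cluster} is a long run with at most $2m+1$ elements. A set is \emph{aligned} if all of its runs are long. For an occupied site $x$, the \emph{vacancy after $x$} is the first vacant site among $x+e_1,x+2e_1,\dots$. It is a boundary site within distance $n$ of $x$.

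\begin{lemma}[Accessibility]\label{access}
From any configuration, CAT can form a segment in at most $n$ steps. If a segment is cut into pieces of at least $m+1$ elements, then CAT can move these pieces arbitrarily far apart.
\end{lemma}

\begin{proof}
Let $U$ be the run of an element with greatest first coordinate. Activate elements outside of $U$ and, if these are exhausted, the rightmost elements of $U$. Transport them all to the right end of what remains of $U$. This lengthens $U$ unless it is the whole configuration.

A piece with a vacant site to its right can be shifted by $e_1$ in one step: activate its $m$ leftmost elements, restore all but the leftmost, and put the last element at the right end. Shift the pieces in turn, starting with the rightmost.
\end{proof}

Up to translation, there are finitely many configurations below any given diameter. Hence, on $\{\liminf_t\diam(\C_t)<\infty\}$, segments occur infinitely often a.s. This gives two criteria.
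\begin{enumerate}
\item[(R)] If $\liminf_t\diam(\C_t)<\infty$ a.s.\ from every configuration, then CAT is recurrent.
\item[(T)] If $\P_X(\tau=\infty)>0$ for some $X$ that is accessible from a segment, then CAT is transient.
\end{enumerate}

\subsection{Rounds}
Toss an independent fair coin at each time. A \emph{checkpoint} is a time $t\ge1$ at which $\C_t$ is aligned and the coin shows heads. Let $\xi_1<\xi_2<\cdots$ be the checkpoints, let $\xi_0=0$, and put $X_s=\C_{\xi_s}$. The steps between $\xi_{s-1}$ and $\xi_s$ form \emph{round} $s$. Define
\[
\Lambda_s=(\xi_s-\xi_{s-1})+\text{the sum of all hops in round $s$}.
\]
No element moves farther than $\Lambda_s$ during round $s$.

\begin{lemma}[Alignment]\label{align}
From any configuration, with probability $\gtrsim1$, we have $\xi_1\le n$ and $X_1$ contains every long run of $\C_0$. In particular, $\P_C(\xi_1>t)\lesssim e^{-ct}$.
\end{lemma}

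\begin{proof}
We show that, with probability $\gtrsim1$, a step leaves every site of every long run occupied and, unless the configuration was aligned, increases the number of elements in long runs. At most $n$ such steps and one coin toss then prove the lemma.

If there is a short run, require $x_1$ to lie in one. This has probability at least $1/n$. Impose no other condition while the activated elements lie in short runs. There are two cases.

Suppose first that $x_i$, with $i\le m$, is the first activated element in a long run $U$. Require the remaining activations to be in $U$. At least one element of $U$ survives, so we can require the first $m-i+1$ transports to refill $U$. Send each of the other $i-1$ elements to the vacancy after $U$. These hops are at most $n$, so (H1) applies.

Suppose instead that all $m$ activated elements lie in short runs. Every candidate $y$ for $x_{m+1}$ is within distance $n+1$ of a site $y'$ that is the vacancy after a surviving element, and $\phi(x_m,y')\ge(n+2)^{-\beta}\phi(x_m,y)$. Hence $x_{m+1}$ is such a vacancy with probability $\gtrsim1$. Send each later element to the vacancy after its predecessor, using (H1). The $m$ new sites then lie in a long run.
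\end{proof}

The purpose of the coins is to let any bounded rearrangement take place within one round.

\begin{lemma}[Local rearrangement]\label{local}
Fix $D\ge1$. Let $A$ be a union of runs of an aligned configuration, with $\diam(A)\le D$, and let $A$ be sufficiently far from the other runs in terms of $D$. With probability $\gtrsim1$, the first round has $\Lambda_1\lesssim1$, moves no other element, and turns $A$ into one run. If $|A|\ge2m+2$, the same is true of turning $A$ into two runs at distance at least $D$, one of which has exactly $m+1$ elements.
\end{lemma}

\begin{proof}
Apply the constructions of Lemma~\ref{access} to $A$, with the coin showing heads only at the end. The number of hops and their lengths are bounded in terms of $D$, so (H1) applies.
\end{proof}

\subsection{CopyCAT}
Given a partition of a configuration, \emph{CopyCAT} \cite{cat} places each part in its own copy of $\Z^d$. At each step, it picks a part with probability proportional to its size and applies a CAT step to that part alone. We let parts with at most $m$ elements stand still. CopyCAT is aligned when every part is.

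\begin{lemma}[Coupling]\label{couple}
Let $L\ge m+2$. CAT and CopyCAT can be coupled to agree until the first step of CAT that begins with two parts within distance $2L$, or that contains a hop of at least $L$.
\end{lemma}

\begin{proof}
In a step that begins with the parts more than $2L$ apart, the set of candidates is the disjoint union of those of the parts. A hop to a candidate of another part is at least $L$, and such a hop is forced if the active part has at most $m$ elements. Conditionally on choosing a candidate of the active part, CAT makes its choice with the CopyCAT law. Let CopyCAT copy the choices of CAT until CAT leaves the active part, and let it choose independently from then on.
\end{proof}

When every part has more than $m$ elements, Lemmas~\ref{align}--\ref{couple} apply with CopyCAT in the place of CAT, as do the results of Section~\ref{sec ideas} on $\Lambda_1$, on one round, and on markings. The proofs are the same, with distinct parts regarded as infinitely far apart.

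\begin{lemma}[Isotropy]\label{iso}
Start CopyCAT from $j$ parts, each of which is a cluster. Let $\Delta^*\in(\R^d)^j$ list the displacements of their centers in the first round. Then $\Delta^*$ has an exponential tail, mean zero, and covariance
\[
\Sigma=\mathrm{diag}(v_1I_d,\dots,v_jI_d),
\]
where $v_1,\dots,v_j>0$ depend only on the list of sizes.
\end{lemma}

\begin{proof}
Each part is a segment at every checkpoint, so the rounds are i.i.d.\ up to translations. The tail bound follows from (H3) and Lemma~\ref{align}. Reflecting one part through its center preserves the law and the checkpoints. Hence the mean and the off-diagonal blocks vanish.

By the central limit theorem for renewal--reward processes, the barycenter of part $i$ at time $t$, divided by $\sqrt t$, converges to a Gaussian whose covariance is the $i$th diagonal block divided by $\E\xi_1$. By Lemma~\ref{align}, the limit is the same for all initial sets of the given sizes. The dynamics commutes with signed permutations of the coordinates, so the block does too, and it equals $v_iI_d$. Finally, $v_i>0$ because a cluster can be shifted by $e_1$.
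\end{proof}

We write $\LL_\Sigma f=\frac12\tr(\Sigma\nabla^2f)$. An inequality involving $\LL$ is meant to hold for each of the finitely many possible $\Sigma$.

\section{Proof ideas}\label{sec ideas}

\subsection{Idea \#1: Matching bounds on the rate of exchange}
An isolated element crosses a gap of width $r$ much more readily than the weight $r^{-\beta}$ suggests. However, isolating an element is costly too. The two effects cancel up to a constant, because a configuration has only boundedly many length scales.

\begin{proposition}[Long hops]\label{hops}
If $X$ is aligned, then $\P_X(\Lambda_1\ge r)\lesssim r^{-\beta}$ for $r\ge1$.
\end{proposition}

\begin{proof}
Fix $t\ge1$ and consider the first $t$ steps. Assign to a hop $H$ the \emph{level} $\lfloor\log_2\max\{H,4mt\}\rfloor$, and let $j_0=\lfloor\log_2(4mt)\rfloor$. By (H3), $H$ differs by at most $2mt$ from a distance $D$ between elements of $X$. If $H>4mt$, then $\frac23D\le H\le2D$. Hence the levels above $j_0$ lie in a deterministic set of at most $3n^2$ integers. Call a hop a \emph{record} if its level exceeds $j_0$ and all earlier levels.

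Suppose that all hops so far have level at most $j$. Then every element has moved $O(t2^j)$. Since $X$ is aligned, each element began with $m$ others within distance $m$. When an element is activated, at least one of these $m$ has not been activated in the current step. That element, or the vacancy after it, is a candidate within distance $O(t2^j)$. After a transport, there is always a candidate within distance $n$. By (H2), the next hop has a given level $j'>j$ with conditional probability
\begin{equation}\label{record}
O\big((t2^{j-j'})^\beta\big).
\end{equation}

Prescribe the positions of the records and their levels $j_1<\dots<j_p$. Since $0\le p\le3n^2$, there are $O(t^{3n^2})$ prescriptions. Among the first $t-1$ steps are $t/n-O(1)$ disjoint intervals of $n$ steps that avoid the prescribed positions. By Lemma~\ref{align}, each interval contains a checkpoint with conditional probability at least $c$. Multiply these bounds and \eqref{record} in chronological order. The powers of $2$ telescope, so the prescription and $\{\xi_1=t\}$ both occur with probability
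\[
\lesssim t^{O(1)}e^{-ct}\,2^{-\beta j_p}.
\]
On this event, $\Lambda_1\le4mt2^{j_p}$. Only the prescriptions with $2^{j_p}\ge r/(4mt)$ contribute to $\{\Lambda_1\ge r\}$, so $\P_X(\Lambda_1\ge r,\,\xi_1=t)\lesssim t^{O(1)}e^{-ct}r^{-\beta}$. Now sum over $t$.
\end{proof}

An exchange in a direction of our choosing has a probability of the same order.

\begin{lemma}[Feeding]\label{feed}
Let $U$ and $U'$ be runs of an aligned configuration $X$, with $2n<\dist(U,U')\le r$. With probability $\gtrsim r^{-\beta}$, the set $X_1$ contains $X\setminus U'$, and its run through $U$ contains $m$ sites that are not in $X$.
\end{lemma}

\begin{proof}
Activate $m$ elements of $U'$ and send each to the vacancy after $U$. One hop is $O(r)$ and the others are bounded, so (H1) applies. Require the first coin to show tails, and then apply Lemma~\ref{align}.
\end{proof}

Proposition~\ref{hops} also shows that distant clusters move almost freely. Fix an inner product norm $|\cdot|$ on $(\R^d)^j$, with closed balls $B(z,r)$, and define
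\[
M_{z,r}(f)=\max_{i=1,2,3}\ \sup_{B(z,r/2)}r^i\|\nabla^if\|.
\]

\begin{proposition}[One round]\label{round}
Let $\beta\ge2$. Let $X$ consist of $j\ge2$ clusters whose centers $z=(z^1,\dots,z^j)$ are at mutual distances $\gtrsim r$, with $r$ large. Let $G=\{\Lambda_1\le\eps r\}$ for a small constant $\eps$. Then $\P_X(G^c)\lesssim r^{-\beta}$. There is a coupling under which, on $G$, the set $X_1$ consists of the same clusters translated by $\Delta^*$, and $|\Delta^*|\le r/2$. Moreover,
\begin{equation}\label{taylor}
\E[f(z+\Delta^*)-f(z);G]=\LL_\Sigma f(z)+O\big(M_{z,r}(f)\,r^{-5/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\P_X(G^c)$ is Proposition~\ref{hops}. On $G$, no element moves more than $\eps r$, so Lemma~\ref{couple} applies throughout the round with $L=2\eps r$, and the checkpoints agree.

Write $M=M_{z,r}(f)$. Replacing $f$ by its second-order Taylor polynomial costs $O(Mr^{-3})$. Then dropping the restriction to $G$ costs at most a constant times
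\[
Mr^{-1}\,\E\big[|\Delta^*|+|\Delta^*|^2;G^c\big]\lesssim Mr^{-1}\,\P(G^c)^{3/4}\lesssim Mr^{-5/2}.
\]
Lemma~\ref{iso} identifies what remains.
\end{proof}

We record a special case. Let $w=\|z^1-z^2\|\asymp r$. Suppose that a random variable $w'$ equals the new distance between these two centers on $G$, and that $0\le w'\lesssim w+\Lambda_1$. Then \eqref{taylor} and Proposition~\ref{hops} give, for $0<p<\beta$,
\begin{equation}\label{power}
\E[(w')^p]-w^p=\tfrac12(v_1+v_2)\,p(p+d-2)\,w^{p-2}+O\big(w^{p-5/2}+w^{p-\beta}\big).
\end{equation}

\subsection{Idea \#2: Labels that survive collisions}\label{sec labels}
In this subsection, $\beta>2$ and $k\ge2$. If $d=1$ and $k\ge3$, we also assume that $\ell\le1$.

Clusters lose their identities when they collide. We follow labels instead, which record how many clusters each run could produce. A run with $a$ elements has $\lfloor a/(m+1)\rfloor$ \emph{units}. An aligned configuration is \emph{full} if it has $k$ units, the most possible. Note that
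\begin{equation}\label{units}
\text{an aligned set with $a\le3m+2$ elements has exactly $\lfloor a/(m+1)\rfloor$ units.}
\end{equation}
A \emph{marking} of a full configuration distributes the labels $1,\dots,k$ among the runs, one for each unit. If $\ell=1$, we require label $k$ to go to the unique run whose size is not divisible by $m+1$. We identify a marking with $z\in(\R^d)^k$, where $z^i$ is the center of the run that carries label $i$.

If $\ell\le1$, then the list of sizes is the same whenever the labels are on distinct runs, so only one matrix $\Sigma$ arises. When $d=1$ and $k\ge3$, we use this matrix alone to define $\LL$, and we take $|z|^2=\sum_i(z^i)^2/v_i$. Then $\LL$ is half the Laplacian of $|\cdot|$. In all other cases, $|\cdot|$ is Euclidean.

For each partition of the labels into $k-j$ \emph{blocks}, consider the subspace $V$ of those $z$ that are constant on blocks. Let $\VV_j$ be the family of these subspaces, and put
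\[
u_V(z)=\min_{y\in V}|z-y|,\qquad\rho_j(z)=\min_{V\in\VV_j}u_V(z).
\]
Then $\rho_1\le\rho_2\le\cdots$, and $u_V$ is comparable to the greatest distance between two labels in a common block. Merging two blocks shows that
\begin{equation}\label{blocks}
\rho_{j+1}\lesssim u_V+\|z^i-z^{i'}\|\quad\text{if $i$ and $i'$ are in distinct blocks of $V\in\VV_j$.}
\end{equation}

\begin{lemma}[Markings]\label{mark}
Let $X$ be full, with marking $z$. Let $X'$ be an aligned configuration obtained by moving each element at most $\Gamma\ge1$. If $X'$ is full, then it has a marking $z'$ with $|z'-z|\lesssim\Gamma$. It is full if $k=2$, or if $k\geq 3$ and $\Gamma\le c\rho_2(z)$.
\end{lemma}

\begin{proof}
Join two runs of $X$ if they are within distance $2\Gamma+1$. The resulting classes have diameters $O(\Gamma)$, and each run of $X'$ takes its elements from one class. A class with $a$ labels has between $a(m+1)$ and $a(m+1)+\ell$ elements, so it yields at most $a$ units of $X'$. If $X'$ is full, it yields exactly $a$, and we can reassign labels within classes. If $\ell=1$, the class of label $k$ yields the run whose size is not divisible by $m+1$.

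Under the last hypothesis, every class has at most two labels, and \eqref{units} applies.
\end{proof}

As long as $X_s$ stays full, we give it a marking $z_s$ that minimizes $|z_s-z_{s-1}|$, breaking ties uniformly.

We need two computations. If $V\in\VV_j$, and if $j=1$ or $d=1$, then $\Sigma$ is isotropic in the directions normal to $V$. Hence, for some $v\asymp1$,
\begin{equation}\label{radial}
\LL_\Sigma\,h(u_V)=\frac v2\Big(h''(u_V)+\frac{dj-1}{u_V}\,h'(u_V)\Big).
\end{equation}
Next, if $V\in\VV_j$ with $j=\lceil3/d\rceil$, then, for small $\alpha>0$,
\begin{equation}\label{trace}
\LL\,u_V^{-\alpha}\le-c\,u_V^{-\alpha-2}.
\end{equation}
This follows from \eqref{radial} unless $d=2$. In that case, the compression of $\Sigma$ to $V^\perp$ has eigenvalues $a,a,b,b$ with $a\ge b>0$, by Lemma~\ref{iso}. Therefore
\[
\LL_\Sigma u_V^{-\alpha}\le-\tfrac\alpha2\big(2a+2b-(2+\alpha)a\big)u_V^{-\alpha-2}.
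\]
In other words, the trace condition of \cite{pps} holds for all cluster sizes.

The following definition isolates what the Lyapunov arguments require. Fix $\nu=\frac12\min\{\beta-2,1\}$ and $\eta=\nu/2$.

\begin{definition}[Move]
A move at scale $r$ from a marked configuration $(X,z)$ consists of a stopping time $S\in[1,r^2+1]$, counted in rounds, an event $G$ determined by the first $S$ rounds, and a weight $\lambda\in[r^{-2},1]$, such that:
\begin{enumerate}
\item[(M1)] $\P(G^c)\lesssim\lambda r^{-\eta}$. On $G$, we have $\tau>\xi_S$, the sets $X_1,\dots,X_S$ are full, and $|z_S-z|\le r/2$.
\item[(M2)] If $A\ge0$ and $\LL f\le-Ar^{-2}$ on $B(z,r/2)$, then
\[
\E[f(z_S)-f(z);G]\le\lambda\big(-cA+O(M_{z,r}(f)\,r^{-\eta})\big).
\]
\end{enumerate}
We say that the move fails on $G^c$.
\end{definition}

If $r=\rho_1(z)$ is large, then Proposition~\ref{round} provides a move at scale $r$, with $S=1$ and $\lambda=r^{-2}$. On the line, collisions of two clusters are too frequent to be treated as errors, and we need a move that passes through them.

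\begin{proposition}[Moves on the line]\label{line}
Let $d=1$ and $k\ge3$. If $r=\rho_2(z)$ is large, then there is a move at scale $r$ with $\lambda=1$.
\end{proposition}

We prove this in Section~\ref{sec line}.

\section{Diameter collapse}\label{sec collapse}

In this section, $0\le\beta<2$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(R^{-q})$ for every $q$, uniformly over initial configurations of diameter at most $R$. Define the \emph{spread}
\[
\Sp(t)=\max_{t'\le t}\ \max_{x\in\C_{t'}}\ \dist(x,\C_0).
\]

\begin{proposition}[Halving]\label{halve}
Let $T$ be the first time that $\diam(\C_t)\le R/2$. For every $\eps>0$, we have $T\le R^{\beta+\eps}$ and $\Sp(T)\le R^{\beta/2+\eps}$ w.o.p.
\end{proposition}

\begin{proposition}[Confinement]\label{confine}
For every $\eps>0$, there is $\delta>0$ such that $\Sp(R^{\beta+\delta})\le R^{\beta/2+\eps}$ w.o.p.
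\end{proposition}

We prove these together with Theorem~\ref{collapse}, by induction on $n$. Halving for $n$ elements implies the theorem and confinement for $n$ elements. Confinement for fewer than $n$ elements implies halving for $n$ elements. When $n=m+1$, the last implication needs no hypothesis.

\subsection{Proof of Theorem~\ref{collapse}, assuming halving}
We may assume that $\gamma=\beta+\eps<2$. Fix $q\ge2$ and a large $D_0$. Divide time into epochs, as follows. An epoch that starts at diameter $D>D_0$ lasts until the diameter is at most $D/2$, or for $\lceil D^\gamma\rceil$ steps if that is sooner. An epoch that starts at $D\le D_0$ lasts $n$ steps. Let $D_i$ be the diameter after $i$ epochs, replaced by $0$ if a segment has occurred by then. Put $H_i=D_i^q+K\1\{D_i>0\}$.

If $D_i>D_0$, then halving and (H3) bound the conditional mean of $H_{i+1}$ by $D_i^q/2+K$. If $0<D_i\le D_0$, then Lemma~\ref{access} bounds it by $O(1)+(1-c)K$. For large $K$, there is therefore $\kappa<1$ such that $\E H_i\le\kappa^iH_0$. Since $\tau\lesssim\sum_iD_i^\gamma$, Minkowski's inequality gives
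\[
\E_C[\tau^{q/\gamma}]^{\gamma/q}\lesssim\sum_{i\ge0}(\kappa^iH_0)^{\gamma/q}\lesssim\diam(C)^\gamma.
\]
As $q$ is arbitrary, the theorem follows. \qed

\subsection{Proof of confinement, assuming halving}
Apply halving at the scales $R,R/2,R/4,\dots$ until the diameter is at most $R^{\eps/4}$. All of these applications succeed w.o.p., and their total spread is $O(R^{\beta/2+\eps/2})$. By Theorem~\ref{collapse}, a segment then forms within $R^{\eps/2}$ steps w.o.p. By (H3), this adds $O(R^{\eps/2})$ to the spread.

The subsequent excursions between segments are i.i.d.\ up to translation. Their durations and spreads have all moments, by Theorem~\ref{collapse} and (H3). The displacement of the center over an excursion is symmetric, by reflection. By the Doob and Marcinkiewicz--Zygmund inequalities, the spread over $N$ excursions has $L^q$ norm $O(\sqrt N)$ for every $q\ge2$. Take $N=\lceil R^{\beta+\delta}\rceil$ with $\delta=\eps$. \qed

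\subsection{Proof of halving, assuming confinement for fewer elements}
We may assume that $\beta/2+\eps<1$. Let $L=R/(20n)$. Join two elements of $\C_0$ if they are within distance $4L$, and call the $L$-neighborhoods of the resulting classes \emph{zones}. Zones have diameter less than $R/2$, and they are more than $2L$ apart. Let $T'$ be the first time that $\C_t$ lies in one zone or has an element outside of all zones. If $\Sp(T')\le L$, then $T\le T'$. It therefore suffices to prove both bounds for $T'$.

\emph{The bound on time.} If $\xi_s<T'$, let $N_s$ be the greatest number of elements of $X_s$ in one zone. Otherwise, let $N_s=n$. Suppose that $s\ge1$ and $\xi_s<T'$. By Lemma~\ref{feed}, with $U$ in a most populous zone and $U'$ in another, $N_{s+1}>N_s$ with probability $\gtrsim R^{-\beta}$. On the other hand, $N_{s+1}<N_s$ requires $\Lambda_{s+1}\ge2L$, which has probability $\lesssim R^{-\beta}$ by Proposition~\ref{hops}. For large $K$, the drift of $K^{N_s}$ is thus at least
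\begin{equation}\label{count}
K^{N_s}\big(c(K-1)-O(1)\big)R^{-\beta}\ge R^{-\beta}.
\end{equation}
Since $K^{N_s}\le K^n$, the conditional mean number of further rounds until $T'$ is always $O(R^\beta)$. Fix a small $\delta>0$. By iterating Markov's inequality, $T'$ falls within the first $R^{\beta+\delta}$ rounds w.o.p. By Lemma~\ref{align}, each of these rounds lasts at most $R^\delta$ steps w.o.p. Hence $T'\le R^{\beta+2\delta}$ w.o.p.

\emph{The bound on spread.} Call a step \emph{exceptional} if it contains a hop of at least $L$. By Proposition~\ref{hops}, the number of $s\in[2,R^{\beta+\delta}]$ with $\Lambda_s\ge L$ is dominated by a binomial variable of mean $O(R^\delta)$. Hence there are at most $R^{3\delta}$ exceptional steps before $T'$ w.o.p.

Fix a time $t\le R^{\beta+2\delta}$. On $\{t<T'\}$, partition $\C_t$ according to the zones. Each part has fewer than $n$ elements and diameter at most $R$. By Lemma~\ref{couple}, CAT agrees with the corresponding CopyCAT until $T'$ or the next exceptional step. In $R^{\beta+2\delta}$ steps of CopyCAT, each part takes at most that many steps. If $\delta$ is small, then confinement shows that every part spreads at most $R^{\beta/2+\eps/2}$ w.o.p. A union bound over $t$ and (H3) now give, w.o.p.,
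\[
\Sp(T')\le(R^{3\delta}+1)\big(R^{\beta/2+\eps/2}+m\big)\le R^{\beta/2+\eps},
\]
provided that $\delta<\eps/6$. This completes the induction. \qed

\section{Diameter recurrence}\label{sec rec}

This section proves Theorem~\ref{rec}. Part (a) follows from Lemma~\ref{align}, because an aligned configuration with $k=1$ is a segment.

For the other parts, we use a standard criterion. Suppose that a nonnegative function of the configuration tends to infinity with the diameter. Suppose also that, along an increasing sequence of stopping times, its drift is nonpositive whenever the diameter is large. By the supermartingale convergence theorem, $\liminf_t\diam(\C_t)<\infty$ a.s., so (R) applies.

\subsection{Proof of Theorem~\ref{rec}(b)}
For a marked configuration, let $u=\rho_{k-1}(z)$. This is the distance to the only member of $\VV_{k-1}$, which has codimension at most two. If $u$ is large, then Proposition~\ref{round} or~\ref{line} provides a move at scale $r=u$.

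An aligned configuration can fail to be full only if $k=3$, and then it consists of two clusters. In this case, let $u$ be the distance between their centers. Proposition~\ref{round} gives the bounds in (M1) and (M2) for the pair of centers, and we use one round as the move. In all cases, $1+u$ is comparable to the diameter. After a failure, we mark a full configuration arbitrarily.

\emph{Recurrence.} Let $f=\sqrt{\log(2+u)}$. By \eqref{radial}, (M2) applies with $A\asymp(\log r)^{-3/2}$ and $M_{z,r}(f)\lesssim1$. By (H3), the value of $u$ after the move is $O(r+\xi_S)$, and $\E\xi_S\lesssim r^2$. The contribution of failure to the mean of the new value of $f$ is therefore at most a constant times
\[
\sqrt{\log r}\;\P(G^c)+\E\big[\xi_S^{1/2};\xi_S>r^{10}\big]\lesssim\lambda r^{-\eta}\sqrt{\log r}+r^{-3}.
\]
Since $\lambda\ge r^{-2}$, this is $o(\lambda A)$. The drift of $f$ over a move is negative for large $r$, so CAT is recurrent.

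\emph{Null recurrence.} Let $f=u-u^{1-\eta/2}$. By \eqref{radial}, (M2) applies to $-f$ with $A\asymp r^{1-\eta/2}$ and $M_{z,r}(f)\lesssim r$. For $r$ above some $u_0$, we get
\[
\E[f(z_S);G]-f(z)\ge\lambda\big(cr^{1-\eta/2}-O(r^{1-\eta})\big)\ge0.
\]
By Lemma~\ref{access}, a segment leads to a marked configuration $(X,z)$ with $f(z)>u_0$. From there, let $F_i$ be the value of $f$ after $i$ moves, set to $0$ from the first failure onward, and frozen once $u\le u_0$. Then $(F_i)$ is a submartingale. The moves before the first failure end before $\tau$. Hence $0\le F_i\lesssim\diam(X)+\tau$, and $F_i\le u_0$ eventually. If $\E_X\tau$ were finite, dominated convergence would give $f(z)\le u_0$. So $\E_X\tau=\infty$, and the recurrence is null. \qed

\subsection{Proof of Theorem~\ref{rec}(c)}
An aligned configuration is a segment or a pair of clusters. Let $w$ be the distance between the centers, with $w=0$ for a segment, and let $N$ be the size of the longest run. Suppose that $w$ is large. By \eqref{power} with $p=1$ and Jensen's inequality, the drift of $\log(1+w)$ over a round is at most $O(w^{-2})$. As in \eqref{count}, the drift of $K^N$ is at least $(c(K-1)-O(1))w^{-2}$ for large $K$. Hence $\log(1+w)+K^n-K^N$ has negative drift if $K$ is large enough. \qed

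\section{Diameter growth}\label{sec growth}

This section proves Theorem~\ref{growth}. Let $R=\rho_{\lceil3/d\rceil}(z)$, which is defined because $d(k-1)\ge3$. We will show that $R$ stays large forever, with positive probability. When $d\le2$, this allows for the collisions of codimension at most two, which cannot be avoided.

\subsection{Proof of Theorem~\ref{growth}}
We run CAT in \emph{stages} of at least one round each. A stage either is \emph{lost} or ends at a marked configuration $(X',z')$.

\begin{proposition}[Supermartingale]\label{super}
There are $\alpha,R_0>0$ and a function $\Psi$, with $\Psi\asymp R^{-\alpha}$ for $R\ge R_0/2$, such that the following holds. From every marked configuration with $R\ge R_0$, there is a stage for which
\begin{equation}\label{eq super}
\P(\text{lost})+\E[\Psi(z');\text{not lost}]\le\Psi(z).
\end{equation}
If the stage is not lost, then it ends before $\tau$, and $R(z')\ge R(z)/2$.
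\end{proposition}

\begin{proof}[Proof of Theorem~\ref{growth}]
Perform stages until one is lost or $R<R_0$, and replace $\Psi$ by $1$ upon a loss. The result is a nonnegative supermartingale, whose value upon stopping is $\gtrsim R_0^{-\alpha}$. The probability of ever stopping is thus $O((R_0/R)^\alpha)$. By Lemma~\ref{access}, a segment leads to a full configuration for which this bound is less than $1$. If we never stop, then $\tau=\infty$, so (T) applies.
\end{proof}

For $d\ge3$, Proposition~\ref{super} is immediate. Let a stage be a move at scale $R=\rho_1$, lost if it fails, and take $\Psi=\sum_{V\in\VV_1}u_V^{-\alpha}$ with $\alpha<\eta$ small. By \eqref{trace}, (M1), and (M2), the left side of \eqref{eq super} minus the right side is at most $\lambda(-cR^{-\alpha}+O(R^{-\eta}))$.

For the rest of this section, let $d\le2$ and $j=3-d$. Then $dj=2$ and $R=\rho_{j+1}$. Put $r=\rho_j$.

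\subsection{Repairing a failed move}
When $r$ is much smaller than $R$, failures are too likely to be counted as losses. We wait for the configuration to become full again instead.

Fix a large $r_0$. If $r\ge r_0$, a stage begins with the move at scale $r$ from Proposition~\ref{round} (if $d=2$) or Proposition~\ref{line} (if $d=1$). If $r<r_0$, we set $S=1$, $G=\emptyset$, and $\lambda=1$. The stage ends after round $S'$, the first $s\ge S$ for which $X_s$ is full. Let
\[
\Gamma=\Lambda_1+\dots+\Lambda_{S'}\in[1,\infty].
\]
On $G$, we take $z'=z_S$. On $G^c$, we use Lemma~\ref{mark} to choose $z'$ with $|z'-z|\lesssim\Gamma$. The stage is lost if $G^c$ occurs and $\Gamma>\delta R$, for a small constant $\delta$. Since $\diam(X)\gtrsim R\ge r$, the last sentence of Proposition~\ref{super} holds.

\begin{proposition}[Repair]\label{repair}
Let $\theta=\eta/24$. For $1\le x\le R$,
\[
\P(G^c,\,\Gamma>x)\lesssim\lambda x^{-\theta}.
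\]
The implicit constant depends on $r_0$ only when $r<r_0$.
\end{proposition}

\begin{proof}
First let $d=2$. If $\Lambda_1\le cR$, then $\Gamma=\Lambda_1$ by Lemma~\ref{mark}. Hence $\Gamma>x$ implies that $\Lambda_1\gtrsim x$. If $r\ge r_0$, then $G^c$ also implies that $\Lambda_1\gtrsim r$. Proposition~\ref{hops} gives the bound $O(r^{-2}x^{2-\beta})$ for $r\ge r_0$ and the bound $O(x^{-\beta})$ for $r<r_0$.

Now let $d=1$ and $\bar r=\max\{r,2\}$. We claim that
\begin{equation}\label{crude}
\P(\Gamma>x)\lesssim\bar r\,x^{-1/12}.
\end{equation}
This suffices when $r<r_0$ or $r\le x^{1/24}$. In the remaining case, $\P(G^c)\lesssim r^{-\eta}\le x^{-\theta}$.

To prove \eqref{crude}, we may assume that $x/\bar r^{12}$ is large. Let $y=x^{1/3}$, so that $S\le y$. Let $J$ be the first $s$ with $\Lambda_s>y$. By Proposition~\ref{hops}, $\P(J\le3y)\lesssim1/y$. Choose $V\in\VV_2$ with $u_V=r$. Apart from singletons, its blocks are two pairs or one triple. By \eqref{blocks}, the blocks are at mutual distances $\gtrsim R$.

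For $s<J$ with $s\le3y$, every element has moved at most $3y^2$, which is a small fraction of $x\le R$. So the elements of distinct blocks remain at distances $\gtrsim R$. By \eqref{units}, $X_s$ is full unless there is a triple and its elements form exactly two clusters. In that case, all runs of $X_s$ are clusters. Let $w_s$ be the distance between the centers of these two.

Put $H_s=w_s^{1/2}+K$ for $S\le s<\min\{S',J\}$, and $H_s=0$ from $\min\{S',J\}$ onward. Stop this process at the first $s\ge S$ for which $H_s=0$, $w_s>y^{1/2}$, or $s\ge S+y$. Before then, its drift is at most $-cy^{-3/4}$. Indeed, when $w_s$ exceeds a large constant, \eqref{power} with $p=\frac12$ bounds the drift by $-cw_s^{-3/2}$. Otherwise, the two clusters merge with probability $\gtrsim1$ by Lemma~\ref{local}, so the drift is at most $O(1)-cK\le-1$ for large $K$.

We have $\E H_S\lesssim\bar r$, since $w_S\lesssim\bar r+\Lambda_1+\dots+\Lambda_S$, which has mean $O(\bar r^2)$. By optional stopping, the process stops with $w_s>y^{1/2}$ with probability $O(\bar ry^{-1/4})$. Its mean duration is $O(\bar ry^{3/4})$, so it lasts for $y$ rounds with probability $O(\bar ry^{-1/4})$. If neither happens and $J>3y$, then $S'\le3y$ and $\Gamma\le3y^2\le x$. This proves \eqref{crude}.
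\end{proof}

\subsection{Proof of Proposition~\ref{super}}
Fix $\alpha<\theta/3$ small enough for \eqref{trace}. With sums over all $V\in\VV_j$ and $W\in\VV_{j+1}$ such that $W\subset V$, define
\[
\Phi=\sum\big(u_W^{-\alpha}-u_V^\alpha\,u_W^{-3\alpha}\big),\qquad
\Psi=\sum\big(u_W^{-\alpha}-\max\{u_V,r_0\}^\alpha\,u_W^{-3\alpha}\big).
\]
The subtracted terms are small, but their drift near $V$ will pay for the failures. We choose $r_0$ large, and then $R_0$ large in terms of $r_0$. Since $u_V\le u_W$, we have $\Psi\asymp R^{-\alpha}$ and $\Psi\le1$ for $R\ge R_0/2$. Also, $\Psi\le\Phi$, with equality when $r\ge r_0$.

Choose $V_0\in\VV_j$ with $u_{V_0}(z)=r$. A member of $\VV_{j+1}$ that attains $R$ has a block meeting two blocks of $V_0$. Merging these two gives
\begin{equation}\label{nested}
W\in\VV_{j+1}\quad\text{with}\quad W\subset V_0\quad\text{and}\quad u_W(z)\asymp R.
\end{equation}
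Let $\Psi'=1$ if the stage is lost, and $\Psi'=\Psi(z')$ otherwise. We must show that $\E\Psi'\le\Psi(z)$.

\emph{The contribution of $G$.} Here $r\ge r_0$. By \eqref{radial}, $\LL u_V^\alpha\ge cu_V^{\alpha-2}$. With \eqref{trace} and the product rule, this gives
\[
\LL\big(u_W^{-\alpha}-u_V^\alpha u_W^{-3\alpha}\big)\le-c\,u_W^{-\alpha-2}-c\,u_V^{\alpha-2}u_W^{-3\alpha}+O\big(u_V^{\alpha-1}u_W^{-3\alpha-1}\big).
\]
If $u_V/u_W$ is below a small constant, half of the second term absorbs the third. Otherwise, the third term is $O(u_W^{-2\alpha-2})$, and the first absorbs it. On $B(z,r/2)$, every $u_V$ and $u_W$ is within a factor of two of its value at $z$. By \eqref{nested}, (M2) therefore applies to $\Phi$ with
\[
A\asymp r^\alpha R^{-3\alpha},\qquad M_{z,r}(\Phi)\lesssim r/R+r^\alpha R^{-3\alpha}.
\]
Since $r^{1-\eta}/R\le R^{-\theta}$, we obtain
\begin{equation}\label{good}
\E[\Psi'-\Psi(z);G]\le\lambda\Big(-c\,r^\alpha R^{-3\alpha}+O\big(r^{\alpha-\eta}R^{-3\alpha}+R^{-\theta}\big)\Big).
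\end{equation}

\emph{The contribution of $G^c$.} If $r\ge\delta R$, this is at most $\P(G^c)\lesssim\lambda R^{-\theta}$. Suppose that $r<\delta R$. By \eqref{blocks}, $u_V(z)\gtrsim R$ for every $V\in\VV_j$ other than $V_0$. Write $\Psi=F-hQ$, where
\[
h=\max\{u_{V_0},r_0\}^\alpha,\qquad Q=\sum_{W\subset V_0}u_W^{-3\alpha}.
\]
By \eqref{nested}, $Q(z)\asymp R^{-3\alpha}$. Within distance $O(\delta R)$ of $z$, we have $\|\nabla F\|\lesssim R^{-1}$, $\|\nabla Q\|\lesssim R^{-1-3\alpha}$, and $h\lesssim R^\alpha$. Hence, on $G^c$,
\begin{equation}\label{bad}
\Psi'-\Psi(z)\le O\big(\min\{\Gamma/R,1\}\big)-Q(z)\big(h(z')-h(z)\big)\1\{\text{not lost}\}.
\end{equation}
By integrating the bound in Proposition~\ref{repair}, the first term contributes $O(\lambda R^{-\theta})$ to the mean.

\emph{Conclusion for $r\ge r_0$.} The second term of \eqref{bad} contributes at most $Q(z)r^\alpha\,\P(G^c)\lesssim\lambda r^{\alpha-\eta}R^{-3\alpha}$. So $\E\Psi'-\Psi(z)$ obeys the bound in \eqref{good}, with constants that do not depend on $r_0$. As $3\alpha<\theta$, this bound is negative for large $r_0$ and $R_0$.

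\emph{Conclusion for $r<r_0$.} Here $G=\emptyset$, and $h(z')\ge h(z)$ always. Apply Lemma~\ref{local} to the runs of a block of $V_0$ with at least two labels. With probability at least some $c(r_0)>0$, the first round moves $m+1$ of their elements far enough from the others that $h(z')\ge h(z)+1$. The resulting configuration is full, and the stage is not lost. By \eqref{bad},
\[
\E\Psi'-\Psi(z)\le-cR^{-3\alpha}+O(R^{-\theta}),
\]
with constants that depend on $r_0$. This is negative for large $R_0$. \qed

\section{Collisions on the line}\label{sec line}

This section proves Proposition~\ref{line}. Two nearby clusters on $\Z$ may collide on the order of $r$ times in $r^2$ rounds, and each collision can push their labels. We use reflection symmetry to show that the pushes cancel. The cancellation is expressed through a corrector, a standard device from martingale approximation.

Let $i,i'$ be a pair of labels that attains $\rho_1(z)$. Then $\|z^i-z^{i'}\|\lesssim r$ and, by \eqref{blocks}, every other pair of labels is at distance $\gtrsim r$. Partition $X$ so that the runs carrying $i$ and $i'$ form one part, and every other run is a part by itself. We first study CopyCAT from this partition, with labels confined to their parts. By \eqref{units}, it is full at every checkpoint.

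\subsection{A corrector for two units}
Let $Y_s$ be the marked two-unit part at checkpoint $s$, up to translation. It is a Markov chain, since the other parts are segments of fixed sizes at checkpoints. Let $o$ be the state in which the part is a single run. Write $w=\|z^i-z^{i'}\|$, $g=1+w$, and $\Delta_s=z_{s+1}-z_s$, and let $\mu(Y)=\E_Y\Delta_0$.

By Lemma~\ref{mark}, $|\Delta_0|\lesssim\Lambda_1$. By Proposition~\ref{round}, $\Delta_0$ agrees with $\Delta^*$ outside of an event of probability $O(g^{-\beta})$. Since $2+\nu<\beta$, Proposition~\ref{hops} gives
\begin{equation}\label{moments}
|\mu(Y)|\lesssim g^{-1-\nu},\qquad\big\|\E_Y[\Delta_0\Delta_0^{\mathsf T}]-\Sigma\big\|\lesssim g^{-\nu},\qquad\E_Y|\Delta_0|^{2+\nu}\lesssim1.
\end{equation}

For large $K$, the function $w^{1-\nu}+K\1\{Y\neq o\}$ has drift at most $-cg^{-1-\nu}$ away from $o$. This follows from \eqref{power} for large $w$, and from Lemma~\ref{local} for bounded $w$. Let $\tau_o$ be the first $s\ge0$ with $Y_s=o$. By optional stopping and \eqref{moments}, the series
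\[
\chi(Y)=\E_Y\sum_{s<\tau_o}\mu(Y_s)
\]
converges absolutely, and $|\chi|\lesssim g^{1-\nu}$. For $Y\neq o$, the Markov property gives
\begin{equation}\label{poisson}
\chi(Y)=\mu(Y)+\E_Y\chi(Y_1).
\end{equation}
The reflection $x\mapsto-x$ preserves the dynamics and the marking rule, and it reverses the signs of $\mu$ and $\chi$. It fixes $o$, because both labels sit at the center of the run. Hence all three terms of \eqref{poisson} vanish at $o$, and \eqref{poisson} holds everywhere. It follows that
\[
Z_s=z_s+\chi(Y_s)
\]
is a martingale.

\subsection{The corrector is small}
Let $T$ be the first $s$ for which $|z_s-z|>\eps r$ or $s\ge r^2$, where $\eps$ is a small constant. Since $g_T\lesssim r+\max_{s<T}|\Delta_s|$, we have $\E g_T^2\lesssim r^2$. For a large constant $w_0$, the function $\max\{w,w_0\}^{2-\nu}$ has drift at least $cg^{-\nu}$. This follows from \eqref{power} when $w\ge w_0$. When $w<w_0$, the function is at its minimum, and Lemma~\ref{local} applies. By optional stopping,
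\begin{equation}\label{occupation}
\E\sum_{s<T}g_s^{-\nu}\lesssim r^{2-\nu}.
\end{equation}

Write $\chi_s=\chi(Y_s)$ and $D_s=\chi_{s+1}-\chi_s$. By \eqref{poisson}, the conditional mean of $D_s$ is $-\mu(Y_s)$. We sum the identity $|D_s|^2=|\chi_{s+1}|^2-|\chi_s|^2-2\langle\chi_s,D_s\rangle$ and use \eqref{moments} and \eqref{occupation}:
\begin{equation}\label{energy}
\E\sum_{s<T}|D_s|^2\le\E|\chi_T|^2+2\,\E\sum_{s<T}|\chi_s|\,|\mu(Y_s)|\lesssim r^{2-\nu}.
\end{equation}

\begin{lemma}[Approximate Dynkin formula]\label{dynkin}
If $\|\nabla^pf\|\le Mr^{-p}$ on $\R^k$ for $p=1,2,3$, then CopyCAT satisfies
\[
\E f(z_T)-f(z)=\E\sum_{s<T}\LL f(z_s)+O(Mr^{-\eta}).
\]
Moreover, $\E T\gtrsim r^2$ for large $r$.
\end{lemma}

\begin{proof}
By Taylor's theorem,
\begin{align*}
f(Z_{s+1})-f(Z_s)={}&\nabla f(Z_s)\cdot(\Delta_s+D_s)+\tfrac12\Delta_s^{\mathsf T}\nabla^2f(Z_s)\Delta_s\\
&+O\Big(Mr^{-2-\nu}|\Delta_s|^{2+\nu}+Mr^{-2}\big(|\Delta_s||D_s|+|D_s|^2\big)\Big).
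\end{align*}
Sum over $s<T$ and take expectations. The linear terms vanish. By \eqref{moments}, \eqref{energy}, and the Cauchy--Schwarz inequality, the remainders total $O(Mr^{-\nu/2})$. By \eqref{moments} and \eqref{occupation}, replacing the quadratic terms by $\LL f(Z_s)$ costs $O(Mr^{-\nu})$. Replacing $Z$ by $z$ throughout has the same cost, because $|\chi_s|\lesssim r^{1-\nu}$ for $s<T$ and $\E|\chi_T|\lesssim r^{1-\nu}$. This proves the formula.

Apply it to a smooth $f$ with values in $[0,1]$ that vanishes at $z$, equals $1$ outside of $B(z,\eps r)$, and has $M\lesssim1$. We get $\P(T<r^2)\lesssim r^{-2}\,\E T+r^{-\eta}$. Since also $\P(T\ge r^2)\le r^{-2}\,\E T$, the second claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{line}}
For CAT, let $S$ be the first $s\ge1$ for which $\Lambda_s>\eps r$, $|z_s-z|>\eps r$, or $s\ge r^2$. Let $G=\{\Lambda_S\le\eps r\}$. By Proposition~\ref{hops}, $\P(G^c)\lesssim r^{2-\beta}\le r^{-\eta}$.

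Suppose that $G$ occurs. By Lemma~\ref{mark}, the sets $X_1,\dots,X_S$ are full, and each round moves the labels by $O(\eps r)$. If $\eps$ is small, then the parts remain at mutual distances at least $cr$, with $c$ independent of $\eps$. They keep their labels, and $|z_S-z|\le r/4$. This proves (M1). It also shows that Lemma~\ref{couple} applies with $L=2\eps r$. We use the same coins and tie-breaking for both chains. On $G$, the marked CAT and CopyCAT then agree through round $S=T$.

Let $f$ and $A$ be as in (M2). Subtract a constant so that $f(z)=0$. Multiply $f$ by a smooth cutoff that equals $1$ on $B(z,r/4)$ and is supported in $B(z,r/3)$. The product $\tilde f$ satisfies $\|\nabla^p\tilde f\|\lesssim M_{z,r}(f)\,r^{-p}$ everywhere, for $0\le p\le3$. By the coupling and Lemma~\ref{dynkin},
\[
\E[f(z_S);G]=\E\tilde f(z_T)+O\big(M_{z,r}(f)\,r^{-\eta}\big)\le-Ar^{-2}\,\E T+O\big(M_{z,r}(f)\,r^{-\eta}\big).
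\]
Since $\E T\gtrsim r^2$, this is (M2) with $\lambda=1$. \qed

\end{document}
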